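\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LL}{L^2_tL^2}

\title{A short proof that shear flows suppress blow-up in Patlak-Keller-Segel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedrossian and He proved that a strong shear flow prevents blow-up in the parabolic-elliptic Patlak-Keller-Segel model, for every mass on $\T^2$ and for mass below $8\pi$ on $\T^3$ and $\T\times\R^2$. We give a short, self-contained proof whose only bootstrap hypothesis is a bound on the $L^2$ norm of the density. A space-time Poincar\'e inequality controls the part of the density that varies along the flow, and a two-point moment keeps the remaining part from concentrating. We use no hypocoercivity, no semigroup decay estimate and no free energy. The proof also removes several hypotheses: the shear may have degenerate critical points, and the data need only lie in $L^1\cap L^2$, with no positive lower bound and no second moment.
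\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
This paper concerns the parabolic-elliptic Patlak-Keller-Segel system in a shear flow of amplitude $A>0$,
\begin{equation}\label{PKS}
\left\{
\begin{array}{l}
\pa_t n+Au(y_1)\pa_x n+\na\cdot(n\na c)=\Delta n,\\
-\Delta c=n-\bar n,\\
n|_{t=0}=n_{in}\geq 0.
\end{array}
\right.
\end{equation}
Here $n$ is a density of cells, which diffuse and are drawn towards a chemical $c$ that they emit. The position $(x,y)$ lies in $\T\times Y$, where $\T=\R/2\pi\Z$, the cross-section $Y$ is $\T^{d-1}$ or $\R^{d-1}$, and $d=2,3$. The constant $\bar n$ is the mean of $n$ if $Y$ is compact, and zero otherwise. The equation conserves the mass
\[
M=\frac1{2\pi}\int_{\T\times Y}n\,dx\,dy .
\]

In the absence of a flow, solutions in the plane blow up exactly when their total mass exceeds $8\pi$ \cite{JL,BDP,Wei18}, while in three dimensions any positive mass can blow up \cite{CPZ}. Kiselev and Xu \cite{KX} showed that the relaxation-enhancing flows of \cite{CKRZ} prevent this when they are strong enough. A shear is not such a flow, since it has no effect on functions of $y$. The most it can do is to lower the dimension of the problem by one, and Bedrossian and He \cite{BH,BHerr} proved that it does so. We reprove their two theorems under the assumption, in force throughout, that
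\begin{equation}\label{U}
u\in C^1\text{ has finitely many critical points},\qquad
\liminf_{|y_1|\to\infty}|u'(y_1)|>0\ \text{ if }Y=\R^{d-1}.
\end{equation}

\begin{theorem}\label{thm:2D}
Let the domain be $\T^2$ or $\T\times\R$, and let $n_{in}\geq0$ satisfy $\norm{n_{in}}_1+\norm{n_{in}}_2\leq D$. There is $A_0=A_0(u,D)$ such that for every $A>A_0$ the solution of \eqref{PKS} exists for all time and stays bounded in $L^2$.
\end{theorem}

For $d=3$ the solutions that do not depend on $x$ solve the two-dimensional system without a flow, so a restriction on the mass is unavoidable.

\begin{theorem}\label{thm:3D}
Let the domain be {\rm(a)} $\T^3$ or {\rm(b)} $\T\times\R^2$, and let $n_{in}\geq0$ satisfy $\norm{n_{in}}_1+\norm{n_{in}}_2\leq D$ and $M<8\pi$. There is $A_0=A_0(u,D,M)$ such that for every $A>A_0$ the solution of \eqref{PKS} exists for all time and stays bounded in $L^2$.
\end{theorem}

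\begin{remark}
These statements contain Theorems 1 and 2 of \cite{BH}. There it is also assumed that $u\in C^3$, that the critical points are non-degenerate, that $n_{in}\in H^1\cap L^\infty$, and that $\inf n_{in}>0$ in case {\rm(a)} and $\int|y|^2n_{in}<\infty$ in case {\rm(b)}. For Lebesgue measure our mass condition reads $\int n_{in}\,dx\,dy<16\pi^2$, so it covers the hypothesis $\norm{n_{in}}_{L^1}<8\pi$ whether or not $dx$ is normalized. Bounded data give uniformly bounded solutions; see Remark \ref{rem:Linf}.
\end{remark}

We now compare the proof with earlier ones. The argument of \cite{BH}, in its arXiv version, bootstraps five quantities: the exponential decay and the total dissipation of the nonzero modes in $x$, the $L^2$ and $\dot H^1$ norms of the zero mode, and the $L^\infty$ norm of $n$. The decay comes from carrying the hypocoercive energy of \cite{BCZ} through the nonlinearity. The threshold $8\pi$ comes from the free energy and the sharp logarithmic Hardy-Littlewood-Sobolev inequality, together with a pointwise lower bound on $\T^3$ and a modified energy on $\T\times\R^2$. Later work on related flows and systems replaces hypocoercivity by semigroup bounds and Duhamel's formula \cite{FSW,SW}, by comparison with a passive scalar \cite{He}, or by space-time estimates for the Couette flow \cite{ZZZ,CWWW}. These arguments still propagate a decay rate, and the sharp threshold in \cite{CWWW} is again reached through the free energy.

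Our starting point is that the zero mode needs very little information about the other modes. Because $n\geq0$, they act on it only as a drift of size at most $\norm{\na c_{\neq}}_\infty$, where $c_{\neq}$ is $c$ minus its $x$-average. This drift need not be small or decay at any rate. It is enough that its $L^2_tL^\infty$ norm be bounded in terms of the data. Such a bound follows from the plain $L^2$ energy estimate and one qualitative inequality for the transport operator (Lemma \ref{lem:mix}), and this proves Theorem \ref{thm:2D}. For Theorem \ref{thm:3D} we show in addition that such a drift cannot concentrate a mass $M<8\pi$ (Proposition \ref{pro:conc}). That computation is local in space and time, so it is the same on $\T^2$ and $\R^2$, and neither vacuum nor spreading to infinity affects it.

The tools have the following origins. Lemma \ref{lem:mix} is a qualitative relative of the space-time Poincar\'e inequalities of Albritton, Beekie and Novack \cite{ABN}. We prove it in the manner of a velocity averaging lemma \cite{GLPS}, with the multiplier used for resolvent estimates by Wei \cite{Wei21} and in \cite{CZDFM,CZG}. Proposition \ref{pro:conc} combines the idea of Wei's monotonicity formula \cite{Wei18} with the two-particle computation of Fournier and Tardy \cite{FT}; Lemma \ref{lem:tri} and its proof are theirs. Both papers treat the plane without a drift, and what we add is the drift and a localization that covers the torus. (Divergence-free drifts on the plane are treated by rearrangement in \cite{WWZ}; our drift need not be divergence-free.) The passage from small local mass to an $L^2$ bound is classical \cite{JL,SS}, and the splitting into modes is that of \cite{BH}. No result of these papers is assumed below.

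\subsection{Notations}
\subsubsection{Miscellaneous}
The letter $B$ denotes constants depending at most on $u$ and $Y$, and $a\lesssim b$ means $a\leq Bb$. Further dependence is displayed, as in $C(D)$ or $C_\delta$. No constant depends on $A$ or on the length $T$ of the time interval.

\subsubsection{Fourier analysis}
The zero and nonzero modes of $f$ are $f_0=\frac1{2\pi}\int_\T f\,dx$ and $f_{\neq}=f-f_0$. The second equation of \eqref{PKS} means that $c_{\neq}=(-\Delta)^{-1}n_{\neq}$ and that $\na c_0$ is the convolution of $n_0$ with the gradient of the Green function of $Y$. Separating the singularity of this kernel, we have
\begin{equation}\label{kernel}
\na c_0=K*n_0+V*n_0,\qquad V\in L^\infty(Y),\qquad
K(y)=\begin{cases}0,&d=2,\\[2pt] -\dfrac{y}{2\pi|y|^2}\mathbf 1_{|y|<1},&d=3.\end{cases}
\end{equation}
Points of $\T^2$ are represented in $[-\pi,\pi)^2$.

\subsubsection{Functional spaces}
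We write $\norm{\cdot}_p$ for the $L^p$ norm with respect to $\frac{dx}{2\pi}dy$. For functions of $y$ it is the usual norm on $Y$, and $\norm{n}_1=\norm{n_0}_1=M$. Time norms are taken over $[0,T]$. The energy space $X_T=C_tL^2\cap L^2_tH^1$ has the norm
\[
\norm{f}_{X_T}^2=\sup_{0\leq t\leq T}\norm{f(t)}_2^2+\int_0^T\norm{\na f}_2^2\,dt .
\]
If $f_0=0$ then $\norm f_2\leq\norm{\pa_xf}_2$, and so $\norm f_{\LL}\leq\norm f_{X_T}$.

\section{Proof of Theorem \ref{thm:2D}}\label{sec:2D}
\subsection{Outline of the proof}
We treat $d=2$ and $d=3$ together; they differ only in the last step of \S\ref{sec:zero}. By the local theory (Lemma \ref{lem:local}), the solution is nonnegative, has mass $M$, and continues as long as its $L^2$ norm is bounded. Let $[0,T]$ be an interval on which it exists. The theorems follow from two estimates.

\begin{pro}\label{pro:neq}
For each $R\geq1$ there is $A_0(u,R)$ such that, if $A>A_0$ and
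\begin{equation}\label{boot}
M+\norm{n(t)}_2\leq R\qquad\text{for }0\leq t\leq T,
\end{equation}
then
\begin{equation}\label{neq}
\norm{n_{\neq}}_{X_T}\leq 2D .
\end{equation}
\end{pro}

\begin{pro}\label{pro:zero}
Suppose that $d=2$, or that $d=3$ and $M<8\pi$. If \eqref{neq} holds, then
\begin{equation}\label{zero}
\norm{n_0(t)}_2\leq C_0\qquad\text{for }0\leq t\leq T,
\end{equation}
where $C_0$ depends only on $D$ and, if $d=3$, on $M$.
\end{pro}

Indeed, since $C_0$ does not depend on $R$, we may take $R=3D+C_0+1$ and $A>A_0(u,R)$. Then \eqref{boot} holds for small $T$, and whenever it holds the propositions improve it to $M+\norm{n(t)}_2\leq R-1$. By continuity it holds on the whole interval of existence, which is therefore $[0,\infty)$.

\subsection{Space-time Poincar\'e inequality}
The following lemma is the only place where \eqref{U} and the size of $A$ are used.

\begin{lem}\label{lem:mix}
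For each $\ep>0$ there is $A_1(u,\ep)$ with the following property. If $A>A_1$, and $f\in X_T$ satisfies $f_0=0$ and $\pa_tf+Au\pa_xf=\na\cdot g$ with $g\in\LL$, then
\[
\norm{f}_{\LL}\leq\ep\big(\norm f_{X_T}+\norm g_{\LL}\big).
\]
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$. We first show that for all $\lambda\in\R$ and $F\in H^1(Y;\mathbb C)$,
\begin{equation}\label{static}
\norm F_2^2\leq B\delta\norm F_{H^1}^2+C_\delta\norm{(u-\lambda)F}_{H^{-1}}^2 .
\end{equation}
Let $u$ have $N$ critical points. Removing their $\delta$-neighborhoods leaves at most $N+1$ intervals, on which $|u'|\geq\gamma$ for some $\gamma=\gamma(\delta)>0$. Hence $E=\{y_1:|u(y_1)-\lambda|\leq\gamma\delta\}$ is covered by $2N+1$ intervals of length $2\delta$, and its $\delta$-neighborhood $E'$ has measure $\lesssim\delta$. The embedding $H^1\subset L^\infty$ in the variable $y_1$ gives
\[
\int_{y_1\in E'}|F|^2\,dy\lesssim\delta\norm F_{H^1}^2 .
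\]
Let $\chi(y_1)=\operatorname{sgn}(u(y_1)-\lambda)\min\{1,\operatorname{dist}(y_1,E)/\delta\}$. This function is $\delta^{-1}$-Lipschitz, because the sign is locally constant off $E$. The product $(u-\lambda)\chi$ is nonnegative everywhere and at least $\gamma\delta$ off $E'$. Thus
\[
\gamma\delta\int_{y_1\notin E'}|F|^2\,dy\leq\int(u-\lambda)F\,\chi\overline F\,dy\leq\frac2\delta\norm{(u-\lambda)F}_{H^{-1}}\norm F_{H^1}.
\]
(If $Y$ is unbounded, insert cutoffs increasing to $1$ and use monotone convergence.) The last two displays and Young's inequality give \eqref{static}.

Now let $\psi(t)=\min\{1,t/\delta,(T-t)/\delta\}$ on $[0,T]$, and $\psi=0$ elsewhere. Let $F$, $G$ and $W$ be the Fourier transforms in $(t,x)\in\R\times\T$ of $\psi f$, $\psi g$ and $\psi'f$, with dual variables $(\tau,k)$. We have $F=0$ for $k=0$. For $k\neq0$ and almost every $\tau$,
\[
i(\tau+Aku)F=(ik,\na_y)\cdot G+W .
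\]
With $\lambda=-\tau/(Ak)$, this gives $\norm{(u-\lambda)F}_{H^{-1}}\leq A^{-1}(2\norm G_2+\norm W_2)$. By \eqref{static} and Plancherel's theorem,
\[
\norm{\psi f}_{\LL}^2\leq B\delta\norm f_{X_T}^2+C_\delta A^{-2}\big(\norm g_{\LL}^2+\norm{\psi'f}_{\LL}^2\big).
\]
The set of $t\in[0,T]$ where $\psi\neq1$ has measure at most $2\delta$, so
\[
\norm{\psi'f}_{\LL}^2\leq2\delta^{-1}\norm f_{X_T}^2,\qquad
\norm f_{\LL}^2\leq\norm{\psi f}_{\LL}^2+2\delta\norm f_{X_T}^2 .
\]
It remains to choose $\delta$ small and then $A_1$ large.
\end{proof}

\subsection{Nonzero mode estimate \eqref{neq}}
We prove Proposition \ref{pro:neq}. The function $f=n_{\neq}$ solves
\begin{equation}\label{linear}
\pa_tf+Au\pa_xf=\na\cdot(\na f-h),
\end{equation}
where $h=(n\na c)_{\neq}=(n\na c_{\neq})_{\neq}+f\na c_0$. Testing with $f$ gives $\frac d{dt}\norm f_2^2+\norm{\na f}_2^2\leq\norm h_2^2$, and hence
\begin{equation}\label{energy}
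\norm f_{X_T}^2\leq2\norm{f(0)}_2^2+2\norm h_{\LL}^2 .
\end{equation}
By \eqref{boot} and the elliptic estimates of Lemma \ref{lem:ell}, we have $\norm h_2^2\lesssim R^2\norm f_2\norm{\na f}_2$. Therefore
\begin{equation}\label{hbound}
\norm h_{\LL}^2\lesssim R^2\norm f_{\LL}\norm f_{X_T}.
\end{equation}
In particular $\norm{\na f-h}_{\LL}\lesssim R\norm f_{X_T}$, so Lemma \ref{lem:mix} gives $\norm f_{\LL}\lesssim\ep R\norm f_{X_T}$ for $A>A_1(u,\ep)$. Inserting this into \eqref{hbound} and \eqref{energy},
\[
\norm f_{X_T}^2\leq2D^2+B\ep R^3\norm f_{X_T}^2 .
\]
The choice $\ep=1/(2BR^3)$ yields \eqref{neq}. \qed

\subsection{Zero mode estimate \eqref{zero}}\label{sec:zero}
We prove Proposition \ref{pro:zero}. Write $\rho=n_0$ and $\beta(t)=\norm{\na c_{\neq}(t)}_\infty$. Averaging \eqref{PKS} in $x$ gives
\begin{equation}\label{rho}
\pa_t\rho=\Delta\rho-\na\cdot(\rho\na c_0+J),\qquad J=(n\na_yc_{\neq})_0 .
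\end{equation}
We use only two facts about $J$. The first holds because $n\geq0$, and the second follows from Lemma \ref{lem:ell} and \eqref{neq}:
\begin{equation}\label{drift}
|J|\leq\beta\rho,\qquad\int_0^T\beta^2\,dt\lesssim D^2 .
\end{equation}
Test \eqref{rho} with $2\rho$. Since $\int\na(\rho^2)\cdot\na c_0=\int\rho^2(\rho-\bar n)\leq\int\rho^3$ and $\rho^2\leq\rho+\rho^3$, we get
\begin{equation}\label{L2}
\begin{aligned}
\frac d{dt}\norm\rho_2^2&\leq\beta^2\norm\rho_2^2+\norm\rho_3^3-\norm{\na\rho}_2^2\\
&\leq(\beta^2-1)\norm\rho_2^2+M+2\norm\rho_3^3-\norm{\na\rho}_2^2 .
\end{aligned}
\end{equation}
To absorb the cubic term, let
\[
\mu(r)=\sup\Big\{\int_S\rho(t,y)\,dy\ :\ 0\leq t\leq T,\ S\subset Y\text{ a cube of side }r\Big\}.
\]
The Gagliardo-Nirenberg inequality $\norm v_3^3\lesssim\norm v_1\norm{\na v}_2^2+\norm v_1^3$ holds on the unit square, and hence also on the unit interval. Take $r\leq\frac12$ with $2\pi/r$ an integer, and tile $Y$ by cubes of side $r$. Rescaling the inequality to each cube and summing,
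\begin{equation}\label{cubes}
2\norm\rho_3^3\leq Br^{3-d}\mu(r)\norm{\na\rho}_2^2+Br^{-4}M^3 .
\end{equation}
Suppose that $r$ is so small that
\begin{equation}\label{small}
Br^{3-d}\mu(r)\leq1 .
\end{equation}
Then \eqref{L2}, \eqref{cubes} and Gr\"onwall's inequality give
\[
\norm{\rho(t)}_2^2\leq\big(D^2+M+Br^{-4}M^3\big)\exp\int_0^T\beta^2\,dt\qquad\text{for }0\leq t\leq T .
\]
In view of \eqref{drift}, it only remains to obtain \eqref{small} with an $r$ that has the dependence allowed for $C_0$. If $d=2$, this is immediate from $\mu(r)\leq M\leq D$, and Theorem \ref{thm:2D} is proved. If $d=3$, it follows from Proposition \ref{pro:conc} below. \qed

\section{Proof of Theorem \ref{thm:3D} in the cases $\T^3$ and $\T\times\R^2$}\label{sec:3D}
\subsection{Basic setting}
Now $Y=\T^2$ or $\R^2$, and we keep the notation of \S\ref{sec:zero}. The one estimate still missing is the following.

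\begin{pro}\label{pro:conc}
Let $\kappa=1-\frac M{8\pi}>0$, and assume \eqref{drift}. Then $\mu(r)\leq C(D)\,r^{\kappa/3}$ for $0<r\leq\frac12$.
\end{pro}

The constant $8\pi$ will come from an inequality about triangles.

\begin{lem}[Fournier and Tardy \cite{FT}]\label{lem:tri}
Let $v_1,v_2,v_3\in\R^2\setminus\{0\}$ have sum zero. Let $p$ and $a$ be nonincreasing functions on $(0,\infty)$, and put $p_i=p(|v_i|)$, $a_i=a(|v_i|)$. Then $\big(\sum_ip_iv_i\big)\cdot\big(\sum_ia_iv_i\big)\geq0$.
\end{lem}

\begin{proof}
We may assume $|v_1|\leq|v_2|\leq|v_3|$. Then $\sum p_iv_i=(p_1-p_2)v_1+(p_2-p_3)(-v_3)$ is a nonnegative combination of $v_1$ and $-v_3$, and so is $\sum a_iv_i$. Finally, $2v_1\cdot(-v_3)=|v_1|^2+|v_3|^2-|v_2|^2\geq0$.
\end{proof}

\subsection{Estimate on the zero mode: proof of Proposition \ref{pro:conc}}
Fix $r\in(0,\frac12]$ and $t_1\in[0,T]$. We work on $[t_0,t_1]$, where $t_0=\max\{0,t_1-1\}$. By \eqref{kernel} and \eqref{drift}, the bounded part of the kernel can be counted as part of the drift. With $\tilde J=J+\rho\,(V*\rho)$ and $b=\beta+M\norm V_\infty$,
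\begin{equation}\label{rho2}
\pa_t\rho=\Delta\rho-\na\cdot\big(\rho\,(K*\rho)+\tilde J\big),\qquad|\tilde J|\leq b\rho,\qquad\int_{t_0}^{t_1}b^2\,dt\lesssim D^2 .
\end{equation}
We measure concentration by the two-point moment
\[
Q(t)=\iint\phi(t,|y-z|^2)\rho(y)\rho(z)\,dy\,dz,\qquad
\phi(t,s)=(1-s)_+^3e^{-s/\sigma(t)},\qquad\sigma(t)=r^2+9(t_1-t).
\]
Primes will denote derivatives in $s$. The function $\phi$ is $C^2$ in $s$, and $-\phi'=\phi/\sigma+3(1-s)_+^2e^{-s/\sigma}$ is nonincreasing in $s$. Direct differentiation gives
\begin{equation}\label{phi}
\pa_t\phi=-\frac{9s}{\sigma^2}\phi,\qquad
\frac\phi\sigma\leq-\phi'\leq\frac\phi\sigma+3,\qquad
s\phi''\leq\frac s{\sigma^2}\phi+4 .
\end{equation}
The kernel $\Phi(y)=\phi(t,|y|^2)$ is even and satisfies $\na\Phi=2\phi'y$ and $\Delta\Phi=4(|y|^2\phi''+\phi')$. Testing \eqref{rho2} with $2\Phi*\rho$, and writing $s=|y-z|^2$, we obtain
\begin{equation}\label{dQ}
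\frac{dQ}{dt}\leq\iint\big(\pa_t\phi+8s\phi''+8\phi'+4b\sqrt s\,|\phi'|\big)\rho(y)\rho(z)\,dy\,dz+I,
\end{equation}
where
\[
I=2\iiint\na\Phi(y-z)\cdot K(y-w)\,\rho(y)\rho(z)\rho(w)\,dy\,dz\,dw .
\]

We estimate $I$ first. Write $\na\Phi(v)=-p(|v|)v$ and $K(v)=-a(|v|)v$. The functions $p(\ell)=-2\phi'(t,\ell^2)$ and $a(\ell)=\mathbf 1_{\ell<1}/(2\pi\ell^2)$ are nonincreasing and vanish for $\ell\geq1$. Set $v_1=y-z$, $v_2=z-w$ and $v_3=w-y$, so that $\na\Phi(y-z)\cdot K(y-w)=-p_1a_3\,v_1\cdot v_3$. Averaging over the six permutations of $(y,z,w)$,
\[
I=-\frac13\iiint\sum_{i\neq j}p_ia_j\,v_i\cdot v_j\ \rho(y)\rho(z)\rho(w)\,dy\,dz\,dw .
\]
Almost everywhere we have
\[
-\sum_{i\neq j}p_ia_j\,v_i\cdot v_j\leq\sum_ip_ia_i|v_i|^2=\frac1{2\pi}\sum_ip_i .
\]
On $\R^2$ this is Lemma \ref{lem:tri}. On $\T^2$ the left side vanishes unless two of the $v_i$ have length less than $1$. The sum of those two then has length less than $\pi$, so the three representatives add up to zero in $\R^2$, and the lemma applies again. In both cases, integrating out the third point gives
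\[
I\leq-\frac M\pi\iint\phi'\,\rho(y)\rho(z)\,dy\,dz .
\]

The effect of $I$ is thus at most to replace $8\phi'$ by $8\kappa\phi'$ in \eqref{dQ}. By \eqref{phi}, and since $s\leq1$ on the support of $\phi$,
\begin{align*}
\pa_t\phi+8s\phi''+8\kappa\phi'+4b\sqrt s\,|\phi'|
&\leq\Big(-\frac s{\sigma^2}+\frac{4b\sqrt s}\sigma-\frac{8\kappa}\sigma\Big)\phi+32+12b\\
&\leq\Big(4b^2-\frac{8\kappa}\sigma\Big)\phi+32+12b .
\end{align*}
Put $\theta=\kappa/3$. Since $d\sigma/dt=-9$ and $9\theta\leq8\kappa$, it follows that
\begin{equation}\label{gron}
\frac d{dt}\big(\sigma^{-\theta}Q\big)\leq4b^2\,\sigma^{-\theta}Q+M^2(32+12b)\,\sigma^{-\theta}.
\end{equation}
On $[t_0,t_1]$ we have $\sigma^{-\theta}\leq(t_1-t)^{-1/3}$, which is square integrable. So by \eqref{rho2} the integral of the last term in \eqref{gron} is at most $C(D)$.

At time $t_0$ we have $\sigma^{-\theta}Q\leq\pi D^2$. If $\sigma(t_0)\geq1$, this follows from $Q\leq M^2$. Otherwise $t_0=0$, and Young's inequality gives $Q(0)\leq\norm{\Phi}_1\norm{\rho(0)}_2^2\leq\pi\sigma(0)D^2$.

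Gr\"onwall's inequality now yields $Q(t_1)\leq C(D)\,\sigma(t_1)^\theta=C(D)\,r^{2\theta}$. If $y$ and $z$ lie in a square $S$ of side $r$, then $s\leq2r^2\leq\frac12$, and so $\phi(t_1,s)\geq e^{-2}/8$. Hence
\[
\Big(\int_S\rho(t_1,y)\,dy\Big)^2\leq8e^2Q(t_1)\leq C(D)\,r^{2\kappa/3}.
\]
This proves Proposition \ref{pro:conc}. It gives \eqref{small} for some $r=r(D,M)$, which completes the proofs of Proposition \ref{pro:zero} and Theorem \ref{thm:3D}. \qed

\appendix
\section{Appendix}
We record here the routine facts used above.

\subsection{$\na c$ estimates}
\begin{lem}\label{lem:ell}
For $d=2,3$ and all $f,n\in H^1(\T\times Y)$ with $n_0\in L^1(Y)$,
\[
\norm{\na c_{\neq}}_\infty^2\lesssim\norm{n_{\neq}}_2\norm{\na n_{\neq}}_2,\qquad
\norm{f\na c_0}_2^2\lesssim\big(\norm{n_0}_1+\norm{n_0}_2\big)^2\norm f_2\norm f_{H^1}.
\]
\end{lem}

\begin{proof}
Take the Fourier transform in all space variables. The frequencies of $n_{\neq}$ satisfy $|\xi|\geq1$, and the set $\{|\xi|\leq\Lambda\}$ has measure $\lesssim\Lambda^3$ for $\Lambda\geq1$. Splitting at $|\xi|=\Lambda$ and using Cauchy-Schwarz,
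\[
\norm{\na c_{\neq}}_\infty\lesssim\int\frac{|\widehat{n_{\neq}}(\xi)|}{|\xi|}\,d\xi\lesssim\Lambda^{1/2}\norm{n_{\neq}}_2+\Lambda^{-1/2}\norm{\na n_{\neq}}_2 .
\]
Choose $\Lambda=\norm{\na n_{\neq}}_2/\norm{n_{\neq}}_2$. For the second estimate, \eqref{kernel} and Young's inequality give $\norm{K*n_0}_6\leq\norm K_{3/2}\norm{n_0}_2$ and $\norm{V*n_0}_\infty\lesssim\norm{n_0}_1$. Now use H\"older's inequality and $\norm f_3^2\leq\norm f_2\norm f_6\lesssim\norm f_2\norm f_{H^1}$.
\end{proof}

\subsection{Local theory}
By a solution on $[0,T]$ we mean a distributional solution in the space $Z_T=\{n\in X_T:n_0\in C_tL^1\}$, normed by $\norm n_{X_T}+\sup_t\norm{n_0}_1$.

\begin{lem}\label{lem:local}
Let $0\leq n_{in}\in L^1\cap L^2$. Then \eqref{PKS} has a unique solution on an interval whose length depends only on an upper bound for $\norm{n_{in}}_1+\norm{n_{in}}_2$. It is nonnegative and has constant mass.
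\end{lem}

\begin{proof}
Given $f(0)\in L^2$ and $h\in\LL$, the linear equation \eqref{linear} has a unique solution in $X_T$, and it satisfies the energy identity and \eqref{energy}. For bounded $u$ this is the usual variational theory. For unbounded $u$, truncate $u$ and take a weak limit. Then test with $\zeta(y)^2f$, where $\zeta$ is a cutoff tending to $1$. The shear term vanishes for each $\zeta$, so we recover the energy identity, and with it uniqueness and continuity in $L^2$.

Let $T\leq1$, let $m,n\in Z_T$, and put $h=m\na c$, where $c$ is generated by $n$. Lemma \ref{lem:ell}, and \eqref{kernel} applied to $h_0=m_0\na c_0+(m_{\neq}\na c_{\neq})_0$, give
\[
\norm h_{\LL}\lesssim T^{1/4}\norm m_{Z_T}\norm n_{Z_T},\qquad\sup_t\norm{h_0}_1\lesssim\norm m_{Z_T}\norm n_{Z_T}.
\]
The zero mode of \eqref{linear} is a forced heat equation, and $\norm{\na e^{t\Delta}}_{L^1\to L^1}\lesssim t^{-1/2}$. So the solution of \eqref{linear} with $f(0)=0$ obeys $\norm f_{Z_T}\lesssim T^{1/4}\norm m_{Z_T}\norm n_{Z_T}$, and $\int f_0\,dy=0$. The contraction principle gives existence, uniqueness and conservation of $\int n_0\,dy$.

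Finally, $\na c\in L^2_tL^\infty$ by Lemma \ref{lem:ell} and the bound $\norm{K*n_0}_\infty\lesssim\norm{n_0}_3$. Testing with $n_-=\min\{n,0\}$ gives $\frac d{dt}\norm{n_-}_2^2\leq\norm{\na c}_\infty^2\norm{n_-}_2^2$, so $n\geq0$.
\end{proof}

\begin{remark}\label{rem:Linf}
No $L^\infty$ bound is used in the proofs, but for bounded data one follows afterwards by the usual iteration \cite{Al}. For $q\geq2$ and $w=n^{q/2}$, the equation and \eqref{boot} give $\frac d{dt}\norm w_2^2+2\norm{\na w}_2^2\leq qR\norm w_4^2$. Since $\norm w_2+\norm w_4\lesssim\norm w_1^{1/10}\norm w_{H^1}^{9/10}$, we get
\[
\frac d{dt}\norm n_q^q+\norm n_q^q\lesssim(qR)^{10}\norm n_{q/2}^q .
\]
Taking $q=4,8,16,\dots$ bounds $\sup_t\norm{n(t)}_\infty$ in terms of $R$ and $\norm{n_{in}}_\infty$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ABN} D.~Albritton, R.~Beekie and M.~Novack. Enhanced dissipation and H\"ormander's hypoellipticity. \emph{J. Funct. Anal.} 283 (2022), 109522.

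\bibitem{Al} N.~D. Alikakos. $L^p$ bounds of solutions of reaction-diffusion equations. \emph{Comm. Partial Differential Equations} 4 (1979), 827--868.

\bibitem{BCZ} J.~Bedrossian and M.~Coti Zelati. Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows. \emph{Arch. Ration. Mech. Anal.} 224 (2017), 1161--1204.

\bibitem{BH} J.~Bedrossian and S.~He. Suppression of blow-up in Patlak-Keller-Segel via shear flows. \emph{SIAM J. Math. Anal.} 49 (2017), 4722--4766; arXiv:1609.02866.

\bibitem{BHerr} J.~Bedrossian and S.~He. Erratum: Suppression of blow-up in Patlak-Keller-Segel via shear flows. \emph{SIAM J. Math. Anal.} 50 (2018), 6365--6372.

\bibitem{BDP} A.~Blanchet, J.~Dolbeault and B.~Perthame. Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions. \emph{Electron. J. Differential Equations} 2006, no.~44.

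\bibitem{CKRZ} P.~Constantin, A.~Kiselev, L.~Ryzhik and A.~Zlato\v s. Diffusion and mixing in fluid flow. \emph{Ann. of Math.} 168 (2008), 643--674.

\bibitem{CPZ} L.~Corrias, B.~Perthame and H.~Zaag. Global solutions of some chemotaxis and angiogenesis systems in high space dimensions. \emph{Milan J. Math.} 72 (2004), 1--28.

\bibitem{CZDFM} M.~Coti Zelati, M.~Dolce, Y.~Feng and A.~L. Mazzucato. Global existence for the two-dimensional Kuramoto-Sivashinsky equation with a shear flow. arXiv:2103.02971.

\bibitem{CZG} M.~Coti Zelati and T.~Gallay. Enhanced dissipation and Taylor dispersion in higher-dimensional parallel shear flows. \emph{J. Lond. Math. Soc.} 108 (2023), 1358--1392.

\bibitem{CWWW} S.~Cui, L.~Wang, W.~Wang and J.~Wei. On the sharp critical mass threshold for the 3D Patlak-Keller-Segel-Navier-Stokes system via Couette flow. arXiv:2506.10578.

\bibitem{FSW} Y.~Feng, B.~Shi and W.~Wang. Dissipation enhancement of planar helical flows and applications to three-dimensional Kuramoto-Sivashinsky and Keller-Segel equations. arXiv:2104.12355.

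\bibitem{FT} N.~Fournier and Y.~Tardy. A simple proof of non-explosion for measure solutions of the Keller-Segel equation. arXiv:2202.03508.

\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{He} S.~He. Time-dependent shear flows and their applications in parabolic-parabolic Patlak-Keller-Segel systems. \emph{Nonlinearity} 38 (2025), 035029.

\bibitem{JL} W.~J\"ager and S.~Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. \emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem{KX} A.~Kiselev and X.~Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.} 222 (2016), 1077--1112.

\bibitem{SS} T.~Senba and T.~Suzuki. Chemotactic collapse in a parabolic-elliptic system of mathematical biology. \emph{Adv. Differential Equations} 6 (2001), 21--50.

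\bibitem{SW} B.~Shi and W.~Wang. Enhanced dissipation and blow-up suppression for the three dimensional Keller-Segel equation with a non-shear incompressible flow. arXiv:2308.15287.

\bibitem{WWZ} W.~Wang, D.~Wei and Z.~Zhang. Critical mass threshold for the 2D Patlak-Keller-Segel-Navier-Stokes system. arXiv:2606.02070.

\bibitem{Wei18} D.~Wei. Global well-posedness and blow-up for the 2-D Patlak-Keller-Segel equation. \emph{J. Funct. Anal.} 274 (2018), 388--401.

\bibitem{Wei21} D.~Wei. Diffusion and mixing in fluid flow via the resolvent estimate. \emph{Sci. China Math.} 64 (2021), 507--518.

\bibitem{ZZZ} L.~Zeng, Z.~Zhang and R.~Zi. Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Couette flow. \emph{J. Funct. Anal.} 280 (2021), 108967.

\end{thebibliography}

\end{document}
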